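# A short rank proof of the tradeoff for coordinated regenerating codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kermarrec, Le Scouarnec and Straub characterized the storage and repair bandwidth at which a distributed storage system survives repeated joint repairs of $t$ devices. The known proofs of sufficiency analyse an information flow graph and use either the multicast theorem of network coding or the theory of submodular flows. We give a short, self-contained proof that uses none of these. It shows, by one dimension count, that a single repair preserves a lower bound on the rank of any $s$ devices. The resulting codes work forever over one finite field. The proof also covers a case omitted from the original cut analysis.

## 1. The theorem

Fix integers $1\le k\le d$, $t\ge1$ and $n\ge d+t$. A file of $M$ symbols, over an alphabet of size $q\ge2$, is encoded onto $n$ devices, each storing $\alpha$ symbols. In a *repair*, any $t$ devices fail and are replaced by $t$ *newcomers*. The other devices are the *survivors*. A repair has three steps.

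1. **Collect.** Each newcomer receives a message of $\beta$ symbols from each of $d$ survivors, called its *helpers*. The helper sets are arbitrary and may differ between newcomers.
2. **Exchange.** Each newcomer sends each other newcomer a message of $\beta'$ symbols, computed from what it collected.
3. **Store.** Each newcomer stores $\alpha$ symbols, computed from everything it received.

The repair cost per newcomer is
$$\gamma=d\beta+(t-1)\beta'. \tag{1}$$

Repair is functional: the new contents need not equal the lost ones. The coding and decoding maps may depend on the failures and helper sets so far, but not on the file. A code is *correct* if, after any sequence of repairs, the contents of any $k$ devices determine the file.

As usual, data can be subdivided, so only ratios of sizes matter. A tuple $(M,\alpha,\beta,\beta')$ of nonnegative reals is *achievable* if it is a limit of positive multiples of size tuples of correct codes. We then also call $(M,\alpha,\gamma)$ achievable, with $\gamma$ given by (1).

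A *composition* of $s$ will mean a sequence $(u_1,\dots,u_g)$ of integers in $\{1,\dots,t\}$ with sum $s$. Its *cost* is
$$\sum_{i=1}^{g}c(u_1+\dots+u_{i-1},\,u_i),\qquad\text{where}\quad c(j,u)=u\min\{\alpha,\ (d-j)\beta+(t-u)\beta'\}.$$
For $0\le s\le k$, let $F(s)$ be the least cost of a composition of $s$. In particular, $F(0)=0$.

**Theorem.**

**(a)** Every correct code, linear or not, satisfies $M\le F(k)$.

**(b)** Let $M,\alpha,\beta,\beta'$ be nonnegative integers with $M\le F(k)$. Suppose that $t\mid k$ or $\beta'\le\beta$. Then a correct linear code with these sizes exists over every finite field of order $q\ge2^{n(t+1)}$.

**(c)** For all $t$ and $k$, the triple $(M,\alpha,\gamma)$ is achievable if and only if some $\beta,\beta'\ge0$ satisfy (1) and $M\le F(k)$. Consequently, minimizing $\gamma$ under these constraints gives the least repair cost for given $M$ and $\alpha$, and the optimal pairs $(\alpha,\gamma)$ are exactly the Pareto-minimal solutions.

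The main theorem of Kermarrec, Le Scouarnec and Straub [1, Theorem 1] is (c) under the assumption $t\mid k$. Parts (a) and (b) also prove it in the stricter reading in which $\beta$ and $\beta'$ are prescribed.

## 2. Previous work and what is new

Dimakis et al. [2] proved the case $t=1$, and Wu [3] showed that one finite field then supports unlimited repairs. Hu et al. [4] introduced cooperative repair at minimum storage. I know of two proofs for the general tradeoff.

- **Kermarrec, Le Scouarnec and Straub [1]** represent a finite repair history by a graph with three vertices per device. They bound its cuts using a topological ordering, a case analysis and a concavity argument. They then obtain a code from the multicast theorem of linear network coding [5, 6]. Their case analysis omits some cuts; see Section 6.
- **Shum and Hu [7]** determine the achievable region in closed form, without assuming $t\mid k$, and attain it over a fixed field for unlimited repairs. They solve a linear program, construct flows using Frank's theorem on submodular flows, and turn the flows into codes.

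The recent fixed-field constructions of Gao and Shum [8, 9] have the additional property of optimal disk access. They treat $t=1$ and use flow graphs and gammoids.

**The new contribution is the proof of sufficiency.** Its main point is that the statement
$$\text{any } s\le k \text{ devices have rank at least } \min\{M,F(s)\}$$
is already an inductive invariant. We therefore examine only one repair. There is no graph of the history, no ordering of cuts, no concavity step and no flow, and no coding or min-max theorem is imported. Section 4 contains the entire construction and its verification. Section 5 reduces $\beta'>\beta$ to $\beta'=\beta$, which deals with the range where the omission in [1] matters.

The fixed field and the absence of a divisibility assumption come at no extra cost here, but for the $(\alpha,\gamma)$ region both were first obtained in [7]. We do not rederive the closed form given there.

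Three ideas are borrowed.

- The proof of (a) uses the repair sequence of [1] and a counting form of the standard entropy argument; compare [9, Lemma 10].
- The rule for choosing vectors is a variant of the generic code construction of Li, Yeung and Cai [6]. We justify it directly.
- Hollmann and Poh [10] describe functional repair through invariants of subspace arrangements. They use an invariant on dimensions of spans for the family $t=1$, $k=d=n-1$, $\beta=1$.

## 3. Necessity

Fix a correct code and a composition $(u_1,\dots,u_g)$ of $k$. We perform $g$ repairs and mark $u_i$ newcomers in the $i$-th.

Before that repair, $j=u_1+\dots+u_{i-1}<d$ devices are marked. Fail $t$ unmarked devices, and give every newcomer a helper set containing all the marked ones. This is possible because $n\ge d+t$. Then mark $u=u_i$ of the newcomers.

Fix the contents of the $j$ previously marked devices. The $u$ newly marked contents consist of $u\alpha$ symbols. They are also determined by the $u(d-j)\beta$ symbols these newcomers collect from unmarked helpers, together with the $u(t-u)\beta'$ symbols they receive from unmarked newcomers. Indeed, the messages they send each other are functions of what they collect. Hence these contents take at most $q^{c(j,u)}$ values.

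At the end, the contents of the $k$ marked devices take at most $q^{C}$ joint values, where $C$ is the cost of the composition. They distinguish $q^M$ files, so $M\le C$. This proves (a). ∎

## 4. Sufficiency when $\beta'\le\beta$

Assume that the sizes are integers, $\beta'\le\beta$, $M\le F(k)$, and $q\ge2^{n(t+1)}$ is a prime power.

We need one property of $F$. For integers $j,a,b\ge0$ with $b\le t$ and $j+b+a\le k$,
$$F(j+b+a)\le F(j)+b(d-j)\beta+b(t-b)\beta'+a\alpha. \tag{2}$$
To see this, take a cheapest composition of $j$, append a part $b$ if $b>0$, and then append $a$ parts equal to $1$.

### The code

Let $V$ be the $M$-dimensional space of linear forms on the file space $\mathbb F_q^M$. A *packet* is a message or the content of a device. It is specified by a list of vectors of $V$, one for each symbol. Its *source* is the span of the packets from which it is computed. The source of an initial content is $V$. A device can compute any list of vectors from the source.

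We make the packets one at a time, in the order of the protocol. The *present* packets are those already made during the current repair, together with the survivors' contents. During initialization, they are the contents already made.

> **Rule.** Choose the vectors $v_1,v_2,\dots$ of a packet successively from its source $W$. For every span $E$ of a set of present packets, choose $v_i$ outside $E+\langle v_1,\dots,v_{i-1}\rangle$, unless that space contains $W$.

Such a choice always exists. At most $n+t(d+t-1)<n(t+1)$ packets are present, so fewer than $q$ spaces must be avoided. Each meets $W$ in a proper subspace, which has at most $|W|/q$ elements. Thus they do not cover $W$.

### The invariant

**Lemma 1.** Initially and after every repair, any proper subspace $U\subsetneq V$ that contains the contents of $s\le k$ devices has $\dim U\ge F(s)$.

*Proof.* Call a newly made packet *fresh* if it lies in $U$ but its source does not. As the packets are made, follow the span $E\subseteq U$ of the present packets that lie in $U$.

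*A fresh packet increases $\dim E$ by its full length.* Indeed, for such a packet the space $E+\langle v_1,\dots,v_{i-1}\rangle$ lies in $U$, so it does not contain the source. The rule therefore puts $v_i$ outside it.

At initialization all $s$ contents are fresh, because $U\ne V$. Hence $\dim U\ge s\alpha\ge F(s)$.

Now suppose the lemma holds before a repair, and $U$ contains $s$ contents after it. Let $j$ be the total number of survivors whose contents lie in $U$. If $j\ge s$, the induction hypothesis gives the result. Otherwise it gives $\dim E\ge F(j)$ at the start of the repair, and we can choose $s-j$ newcomers whose contents lie in $U$.

Suppose $a$ of these contents are fresh. They contribute $a\alpha$ to $\dim E$. Let $B$ be the set of the other $b=s-j-a$ chosen newcomers. Their contents are not fresh, so every message they received lies in $U$.

Each of the $t$ newcomers falls under one of two cases.

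- **Everything it collected lies in $U$.** At least $d-j$ of its helpers have contents not contained in $U$. Their messages to it are fresh and contribute at least $(d-j)\beta$.
- **Something it collected does not lie in $U$.** Then it is not in $B$. Its messages to the members of $B$ are fresh and contribute $b\beta'$.

No packet is counted twice. The members of $B$ fall under the first case. Each of the other $t-b$ newcomers contributes at least $b\beta'$ in either case, because $b\le k-j\le d-j$ and $\beta'\le\beta$. Hence, by (2),
$$\dim U\ \ge\ F(j)+a\alpha+b(d-j)\beta+(t-b)b\beta'\ \ge\ F(s).\qquad∎$$

A proper subspace of $V$ has dimension less than $M\le F(k)$. By Lemma 1, the contents of any $k$ devices therefore span $V$ at all times, and so determine the file. The code is correct, which proves (b) when $\beta'\le\beta$.

## 5. Reduction to $\beta'\le\beta$

**Lemma 2.** Let the sizes be nonnegative reals with $\beta'>\beta$. Replacing both $\beta$ and $\beta'$ by $\lambda$ does not decrease $F(k)$ in either of these cases:

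1. $t\mid k$ and $\lambda=\beta$;
2. $\lambda=\gamma/(d+t-1)$, a replacement that preserves $\gamma$.

*Proof.* Let $\mathbf u^*=(r,t,\dots,t)$ be the composition of $k$ with $1\le r\le t$. We first show that $\mathbf u^*$ is cheapest after the replacement.

View a composition as a partition of $\{1,\dots,k\}$ into intervals. After the replacement, an interval $I$ of length $u\le t$ with right endpoint $e$ costs $u\min\{\alpha,(d+t-e)\lambda\}$.

Let $e^*(x)$ be the right endpoint of the interval of $\mathbf u^*$ containing $x$. Since $e^*(x)\equiv k\pmod t$, the nonnegative integers $e^*(x)-x$, for $x\in I$, are distinct. Their sum is thus at least $0+1+\dots+(u-1)=\sum_{x\in I}(e-x)$. So $\sum_{x\in I}e^*(x)\ge ue$, and
$$\sum_{x\in I}\min\{\alpha,(d+t-e^*(x))\lambda\}\ \le\ \min\{u\alpha,\ u(d+t-e)\lambda\}.$$
Sum this over the intervals of any composition. The left side becomes the cost of $\mathbf u^*$, and the right side becomes the cost of that composition. Thus $\mathbf u^*$ is cheapest.

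It remains to check that the replacement does not decrease the cost of $\mathbf u^*$. In both cases $\beta\le\lambda\le\beta'$. The cost of a part equal to $t$ does not involve $\beta'$ and is nondecreasing in $\beta$. This settles case 1, where all parts equal $t$. In case 2, the first part costs $r\min\{\alpha,\gamma-(r-1)\beta'\}$. This does not decrease, because $\gamma$ is unchanged and $\beta'$ does not increase. ∎

**Proof of (b).** The remaining case is $t\mid k$ and $\beta'>\beta$. By case 1 of Lemma 2 and Section 4, there is a correct code whose exchange messages have length $\beta$. Pad them with zeros. ∎

**Proof of (c).** As a function of $(\alpha,\beta,\beta')$, the quantity $F(k)$ is continuous, nondecreasing and homogeneous of degree one. Necessity therefore follows from (a).

For sufficiency, case 2 of Lemma 2 lets us assume $\beta'\le\beta$ without changing $\gamma$. If the sizes are rational, clear denominators and apply (b); no limit is needed. In general, apply (b) to
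$$(\lfloor LM\rfloor,\ \lceil L\alpha\rceil,\ \lceil L\beta\rceil,\ \lceil L\beta'\rceil),$$
divide by $L$, and let $L\to\infty$. The optimality statements follow because the constraints describe exactly the achievable set. ∎

This completes the proof of the theorem.

## 6. The hypothesis in (b)

The hypothesis "$t\mid k$ or $\beta'\le\beta$" cannot be dropped. Take
$$n=5,\qquad k=d=3,\qquad t=2,\qquad \beta=1,\qquad \alpha=\beta'=M=13.$$
Every composition of $3$ has a part equal to $1$, and that part costs $13$. Hence $M\le F(3)$. Now repair devices 1 and 2, and then devices 3 and 4. All four new contents are functions of the $12$ symbols collected in these two repairs. They cannot determine a file of $13$ symbols.

This example does not contradict Theorem 1 of [1], which assumes $t\mid k$. It does show that the proof of the cut bound in [1, Lemma 4], which never uses divisibility, is incomplete. That proof leaves out cuts that put a newcomer's collected data on the data collector's side and its stored data on the source's side. In Lemma 1, this possibility is covered by allowing newcomers outside $B$ to fall under the first case.

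Our argument also gives the exact answer for every prescribed pair $\beta,\beta'$. Define $F^*$ in the same way as $F$, with $c$ replaced by
$$c^*(j,u)=\min\Big\{u\alpha,\ \ u(d-j)\beta+(t-u)\min\{u\beta',(d-j)\beta\}\Big\}.$$

**Proposition.** For any nonnegative integers $M,\alpha,\beta,\beta'$, a correct code exists over some alphabet if and only if $M\le F^*(k)$.

*Proof.* In Section 3, fix the previously marked contents. The $u\beta'$ symbols that an unmarked newcomer sends to the marked newcomers are determined by the $(d-j)\beta$ symbols it collected from unmarked helpers. Using the shorter of these two lists replaces $c$ by $c^*$ and proves necessity.

For sufficiency, note that the assumption $\beta'\le\beta$ was used only once in Section 4. Without it, each newcomer outside $B$ contributes at least $\min\{b\beta',(d-j)\beta\}$. The count in Lemma 1, with $F^*$ in the induction hypothesis, then gives
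$$\dim U\ge F^*(j)+a\alpha+b(d-j)\beta+(t-b)\min\{b\beta',(d-j)\beta\}\ge F^*(s).$$
The last inequality follows by appending parts, exactly as in (2). The initialization and the decoding argument are unchanged. ∎
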